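\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\kk{\Bbbk}
\newcommand\g{\mathfrak{g}}
\newcommand\p{\mathfrak{p}}
\newcommand\B{\mathcal{B}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\HH{HH}

\title[The Gerstenhaber structure for toupie algebras]{A short computation of the Gerstenhaber structure for toupie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16E40; Secondary 16G20, 16W25}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Artenstein, Lanzilotta and Solotar on the Lie algebra $\HH^1(A)$ of a toupie algebra $A$ and on its representations $\HH^n(A)$. The proofs take place in the reduced bar complex and need neither a minimal resolution nor comparison morphisms. Two assertions about the representations require corrections, which we provide.
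\end{abstract}

\maketitle

\noindent\textbf{Keywords:} toupie algebra, Hochschild cohomology, Gerstenhaber bracket.

\section{Introduction}

This article is concerned with the Hochschild cohomology of the toupie algebras of \cite{CDHL}. These are the algebras $A=\kk Q/I$ whose quiver consists of several paths, called branches, which run from a vertex $0$ to a vertex $\omega$ and meet nowhere else. The ideal $I$ is any admissible ideal, so the family contains the canonical algebras as well as many monomial algebras.

The Gerstenhaber bracket makes $\HH^1(A)$ a Lie algebra and each $\HH^n(A)$ a representation of it. Strametz \cite{St} studied the Lie algebra for monomial algebras, and S\'anchez-Flores \cite{SF} studied the representations for algebras with radical square zero. For toupie algebras, Gatica and Lanzilotta \cite{GL} found the dimensions of the cohomology spaces, and Artenstein, Lanzilotta and Solotar \cite{ALS} determined the Gerstenhaber structure. Their main results are a decomposition of the Lie algebra \cite[Theorem 6.5]{ALS} and decompositions of the representations \cite[Theorems 7.1--7.4]{ALS}. Their proof, the only one we know, constructs a minimal bimodule resolution, finds bases of the cohomology with the help of \cite{GL}, and transports the bracket through comparison morphisms with the bar resolution. There are general methods for the last step, in \cite{RSS,LX} for $\HH^1$ and in \cite{SA} for its action, but they too work with a second resolution.

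We use only the reduced bar complex, and choose representatives on which the bracket can be read off. A class of degree one is represented by a derivation that kills every arrow not starting at $0$. Such derivations form a Lie algebra of block triangular matrices, and the decomposition of $\HH^1(A)$ is the decomposition into matrix blocks. A class of higher degree is represented by a cochain supported on factorizations of branches, and these derivations multiply each factorization by a scalar. This gives the action in all degrees at once.

The one result we quote, beyond textbook algebra, is that the reduced bar complex computes Hochschild cohomology. Several ideas are borrowed, however. Normalizing a derivation along a tree is a standard device. Lemma \ref{word}, of which we include a proof, is the computation of Tor for monomial algebras that goes back to Anick \cite{An}; see \cite{Sk} and \cite[Theorem 2.1]{IV} for related arguments in the bar complex. Sorting cochains by the vertices they visit is the method of \cite{CLMS}, which generalizes Happel's exact sequence \cite{Ha} and is applied there to the cohomology spaces of certain toupie algebras.

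Two assertions in the arXiv version of \cite{ALS}, whose numbering we follow, do not hold as printed. Theorem 7.2 there expresses $\HH^2(A)$ as a direct sum of modules $V_\rho$. We show that this sum is direct exactly when a certain graph is a forest, and we give a decomposition that is always valid. In Theorem 7.3 there, the multiplicity $D-a$ of the trivial representation has to be multiplied by the number of ambiguities from $0$ to $\omega$ in the relevant degree. Everything else in the five theorems is proved here as stated, with weaker assumptions on the field.

\medskip

Section \ref{prel} contains the notation and the lemma on factorizations. We choose the representatives in Section \ref{coh} and compute their products and brackets in Section \ref{ger}. The decomposition of $\HH^1(A)$ is Theorem \ref{lie} in Section \ref{Lie}; its proof depends only on Proposition \ref{H1}. Section \ref{rep} treats the representations, in Theorems \ref{sl} and \ref{mod}, and closes with an example showing that both corrections are needed.

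\section{Preliminaries}\label{prel}

Let $\kk$ be any field. Paths are composed from left to right, $e_x$ is the idempotent of the vertex $x$, and $|p|$ is the length of the path $p$. We use the same letter for a path and for its class.

\subsection{The reduced bar complex}
Let $A=\kk Q/I$, with $Q$ a finite quiver without oriented cycles and $I$ admissible. Write $A=E\oplus J$, where $E=\kk Q_0$ and $J$ is the radical. The spaces $J^{\otimes_E n}$, $n\geq1$, form a chain complex with differential
\[d'[x_1|\cdots|x_n]=\sum_{i=1}^{n-1}(-1)^i[x_1|\cdots|x_ix_{i+1}|\cdots|x_n],\]
where $[x_1|\cdots|x_n]$ stands for $x_1\otimes\dots\otimes x_n$. Put $C^0=E$ and $C^n=\Hom_{E^e}(J^{\otimes_E n},A)$, with
\[(df)[x_0|\cdots|x_n]=x_0f[x_1|\cdots|x_n]+f(d'[x_0|\cdots|x_n])+(-1)^{n+1}f[x_0|\cdots|x_{n-1}]x_n.\]
We call the first and last summands the \emph{outer terms}. The projection $A\to J$ embeds $C$ in the Hochschild cochain complex, and this embedding is a quasi-isomorphism \cite{Cib,GS}.

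Cochains of positive degree take values in $J$, since there are no oriented cycles. For $f\in C^n$ and $g\in C^{l}$ with $n,l\geq 1$, the usual operations therefore restrict to $C$ as
\begin{gather*}
(f\smile g)(x\otimes y)=f(x)g(y),\qquad [f,g]=f\circ g-(-1)^{(n-1)(l-1)}g\circ f,\\
f\circ g=\sum_{i=1}^n(-1)^{(i-1)(l-1)}f(1^{\otimes (i-1)}\otimes g\otimes 1^{\otimes (n-i)}).
\end{gather*}
In particular, $\HH^1(A)$ is the Lie algebra of derivations vanishing on $E$, modulo the derivations $[\varepsilon,-]$ with $\varepsilon\in E$.

\subsection{Toupie algebras}
From now on $Q$ is a union of finitely many paths from $0$ to $\omega\neq0$, the \emph{branches}, which repeat no vertex and share only their ends. Let $Z$ be the set of branches of length one; the other branches are called \emph{long}. Let $m$ be the number of branches that belong to $I$, and put
\[a=\#Z,\qquad V=\kk Z,\qquad W=e_0Ae_\omega,\qquad D=\dim W.\]

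If $(x,y)\neq(0,\omega)$, there is at most one path from $x$ to $y$. Hence $I$ is spanned by the paths it contains together with the space $R$ of linear relations among the branches not in $I$. As $I$ is admissible, $R$ involves only long branches. Order the branches and take the reduced echelon basis of $R$. Its elements, the \emph{non monomial relations}, have the form
\[\rho=b_\rho+\sum_{b\in\B}c_{\rho b}\,b,\]
where $b_\rho$ is the pivot and $\B$ is the set of branches that are neither pivots nor in $I$. The set $\B$ is a basis of $W$.

\begin{definition}
The vertices of the graph $\Gamma$ are the long branches not in $I$, and there is an edge joining $b_\rho$ to $b$ whenever $c_{\rho b}\neq0$. We write $\nu$ for the number of vertices and $\Gamma_1,\dots,\Gamma_r$ for the connected components. A \emph{block} is the vertex set of some $\Gamma_h$, or a single branch belonging to $I$.
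\end{definition}

The components of $\Gamma$ are those of the graph $Q_\rho$ of \cite{ALS}. The branches in $\Gamma_h$ span a nonzero subspace $W_h$ of $W$, with basis $\B\cap\Gamma_h$, so that
\[W=V\oplus W',\qquad W'=W_1\oplus\dots\oplus W_r.\]
If a scalar $\lambda_b$ is given for each long branch $b$, then in $W$ we have
\begin{equation}\label{scale}
\lambda_{b_\rho}b_\rho+\sum_{b}\lambda_bc_{\rho b}\,b=\sum_{b}(\lambda_b-\lambda_{b_\rho})c_{\rho b}\,b,
\end{equation}
with $b$ running over $\B\setminus Z$. This element vanishes for all $\rho$ if and only if $\lambda$ is constant on each block.

\subsection{Factorizations of a path}
For a path $p$ of positive length, let $K_n(p)$ have as a basis the symbols $[p_1|\cdots|p_n]$ such that $p=p_1\cdots p_n$ and the $p_i$ are paths of positive length not in $I$. A symbol with an entry in $I$ is read as zero. The formula for $d'$ makes $K(p)$ a chain complex.

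\begin{definition}
A path is an \emph{$n$-ambiguity}, $n\geq0$, if it factors as $u_0u_1\cdots u_n$, where $u_0$ is an arrow, no $u_i$ lies in $I$, and for $i<n$ we have $u_iu_{i+1}\in I$ but $u_iv\notin I$ for every proper left divisor $v$ of $u_{i+1}$.
\end{definition}

These are Anick's chains, and the left ambiguities of \cite{ALS}. The $1$-ambiguities are the minimal paths in $I$, that is, the monomial relations.

\begin{lemma}\label{word}
The space $H_n(K(p))$ has dimension one if $p$ is an $(n-1)$-ambiguity, and is zero otherwise. In particular, $K(p)$ is acyclic if $p\notin I$ and $|p|\geq2$.
\end{lemma}

\begin{proof}
For a path $uq$ with $|u|>0$, let $K(u,q)$ be the subcomplex of $K(uq)$ spanned by the symbols whose first entry begins with $u$. It is zero if $u\in I$. If $u\notin I$ and $|q|=0$, it is $\kk$, in degree one.

Suppose that $u\notin I$ and $|q|>0$. The chain map $\mu[q_1|\cdots|q_n]=[uq_1|q_2|\cdots|q_n]$ sends $K(q)$ onto the span of the symbols of $K(u,q)$ whose first entry is longer than $u$. The remaining symbols are the $[u|x]$ with $x$ a symbol of $K(q)$, and
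\[d'[u|x]=-\mu(x)-[u|d'x].\]
Thus $K(u,q)$ is the cone of the surjection $-\mu\colon K(q)\to\im\mu$, and $H_n(K(u,q))\cong H_{n-1}(\Ker\mu)$. Now $\Ker\mu$ is spanned by the symbols with $uq_1\in I$. It is zero if $uq\notin I$. Otherwise it equals $K(v,q')$, where $q=vq'$ and $v$ is the shortest left divisor of $q$ with $uv\in I$.

Start with $K(p)=K(u_0,q)$, where $u_0$ is the first arrow of $p$, and repeat this step. We end at the zero complex unless the successive divisors exhaust $p$ and all lie outside $I$. The latter happens exactly when $p=u_0\cdots u_j$ is a $j$-ambiguity, and the homology is then $\kk$, in degree $j+1$.
\end{proof}

\section{Computation of the cohomology}\label{coh}

Since $Q$ is connected and has no oriented cycles, $\HH^0(A)=\kk$.

\subsection{Degree one}
Let $\g$ be the Lie algebra of derivations of $A$ that vanish on $E$ and on every arrow not starting at $0$. It contains $s=[e_0,-]$. An element $\delta\in\g$ multiplies the first arrow of each long branch $b$ by a scalar $\lambda_b(\delta)$. Consider also the Lie algebra
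\[\p=\{\varphi\in\End_\kk(W):\varphi\text{ acts on each }W_h\text{ as a scalar}\}.\]

\begin{proposition}\label{H1}
We have $\HH^1(A)=\g/\kk s$. For $\delta\in\g$, the function $b\mapsto\lambda_b(\delta)$ is constant on blocks. The map
\[\g\longrightarrow\kk^m\oplus\p,\qquad\delta\longmapsto\big((\lambda_b(\delta))_{b\in I},\ \delta|_W\big),\]
where $\kk^m$ is abelian, is an isomorphism of Lie algebras. It sends $s$ to $((1,\dots,1),\mathrm{id}_W)$.
\end{proposition}

\begin{proof}
A derivation $\delta$ vanishing on $E$ multiplies each arrow $\alpha\notin Z$ by a scalar $\gamma_\alpha$, since no other path is parallel to $\alpha$. For a vertex $x\neq0$, let $\varepsilon_x$ be the sum of the $\gamma_\alpha$ along the unique path from $x$ to $\omega$, and put $\varepsilon=\sum_{x\neq0}\varepsilon_xe_x$. For an arrow $\alpha\colon x\to y$ with $x\neq0$ we get $[\varepsilon,\alpha]=(\varepsilon_x-\varepsilon_y)\alpha=\delta(\alpha)$. Hence $\delta-[\varepsilon,-]\in\g$. Moreover, an inner derivation $[\varepsilon,-]$ with $\varepsilon\in E$ lies in $\g$ only if all the $\varepsilon_x$ with $x\neq0$ are equal, and then it is a multiple of $s$. This proves the first assertion.

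An element of $\g$ is determined by its scalars $\lambda_b$ and by its restriction $V\to W$. Conversely, any such data define a derivation $\kk Q\to A$. This derivation sends each path outside $Z$ to a multiple of its class, so it kills the paths in $I$, and it sends $\rho$ to the element \eqref{scale}. It therefore passes to $A$ if and only if $\lambda$ is constant on blocks. As each $W_h$ is nonzero, the map in the statement is bijective. It preserves brackets because its components are restrictions to invariant subspaces.
\end{proof}

In particular $\dim\HH^1(A)=m+r+aD-1$, which is the formula of \cite{GL}.

\subsection{Higher degrees}
For $n\geq3$, let $U_n$ be the set of branches that are $(n-1)$-ambiguities. Let $U_2$ be the set of relations from $0$ to $\omega$: the branches that are $1$-ambiguities, together with the non monomial relations. Each $u\in U_n$ involves the branches of just one block. For $w\in W$, let $u\|w\in\Hom(\kk U_n,W)$ send $u$ to $w$ and the rest of $U_n$ to zero. For a function $\lambda$ on the long branches, define
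\begin{equation}\label{partial}
\partial\lambda=\sum_{\rho}\sum_{b\in\B\setminus Z}(\lambda_b-\lambda_{b_\rho})c_{\rho b}\;\rho\|b\ \in\ \Hom(\kk U_2,W').
\end{equation}
The kernel of $\partial$ consists of the functions constant on blocks, so $\dim\im\partial=\nu-r$.

Let $M$ be the chain complex with $M_n=e_0J^{\otimes_En}e_\omega$. Extension by zero identifies $N^n=\Hom_\kk(M_n,W)$ with a subspace of $C^n$; we set $N^0=0$. Since $JW=WJ=0$, the outer terms of $d$ vanish on it. Thus $N=\Hom_\kk(M,W)$ is a subcomplex of $C$.

\begin{proposition}\label{Hn}
Let $n\geq2$. The space $H_n(M)$ has a basis represented by cycles $\hat u$, $u\in U_n$, where $\hat u$ is a combination of factorizations of branches in the block of $u$. Every class in $\HH^n(A)$ has a representative in $N^n$, and evaluating it on these cycles gives isomorphisms
\[\HH^2(A)\cong\Hom(\kk U_2,W)/\im\partial,\qquad\HH^n(A)\cong\Hom(\kk U_n,W)\quad(n\geq3).\]
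\end{proposition}

\begin{proof}
\emph{The subcomplex.} We have $M_1=W$, and for $n\geq2$ we have $M_n=\bigoplus_bK_n(b)$, the sum being over all branches. Therefore
\[M=V\oplus\bigoplus_{b\in I}K(b)\oplus P/R,\qquad P=\bigoplus_{b\in\Gamma}K(b),\]
with $V$ and $R$ in degree one. By Lemma \ref{word}, the middle sum contributes one class $\hat u$ to $H_n(M)$ for each branch $u\in U_n$, and $P$ is acyclic. So the homology of $P/R$ is a copy of $R$ in degree two. A basis is given by the cycles $\hat\rho$ obtained from $\rho$ by replacing each branch $\alpha q$, with $\alpha$ an arrow, by $[\alpha|q]$; indeed $d'\hat\rho=-\rho$ in $P$. This proves the first assertion, and shows that $H^n(N)=\Hom(\kk U_n,W)$.

\emph{The quotient.} Let $\mathcal P$ be the set of paths of positive length that are neither branches nor in $I$. In positive degrees, $C/N$ is the graded space $\bigoplus_{p\in\mathcal P}\Hom(K(p),\kk p)$. Let $F^\ell$ be the sum of the terms with $|p|\geq\ell$. On $K(p)$, the outer terms of $df$ involve only the values of $f$ on factorizations of shorter paths. Hence $F^\ell$ is a subcomplex, and $F^\ell/F^{\ell+1}$ is the sum of the duals of the complexes $K(p)$ with $p\in\mathcal P$ and $|p|=\ell$. The filtration is finite, so $F^2$ is acyclic by Lemma \ref{word}. As $F^2$ contains everything of degree at least two, $H^n(C/N)=0$ for $n\geq2$. We obtain $H^n(N)\cong\HH^n(A)$ for $n\geq3$, and an exact sequence
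\[H^1(C/N)\longrightarrow H^2(N)\longrightarrow\HH^2(A)\longrightarrow0.\]

\emph{The connecting map.} A $1$-cocycle $g$ of $C/N$ is given by arbitrary weights on the arrows outside $Z$: it multiplies each $p\in\mathcal P$ by the sum of the weights of its arrows. Let $\lambda_b$ be the sum of the weights along the long branch $b$; every function $\lambda$ arises in this way. Lift $g$ to $C^1$ by setting $g(W)=0$. For $[p|q]\in K_2(b)$ we get
\[(dg)[p|q]=pg(q)+g(p)q=\lambda_b\,b.\]
Thus $dg$ vanishes on $\hat u$ when $u\in U_2$ is a branch, since then $u\in I$, and it takes the value \eqref{scale} on $\hat\rho$. Its class in $H^2(N)$ is $\partial\lambda$.
\end{proof}

From now on $u\|w$ also denotes the corresponding class in $\HH^n(A)$.

\section{The Gerstenhaber structure}\label{ger}

\begin{proposition}
The cup product of two classes of positive degree is zero, and so is the bracket of two classes of degree at least two.
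\end{proposition}

\begin{proof}
Take representatives in $\g$ or in $N$. Their values lie in $e_0J$, and $(e_0J)^2=0$, so their cup product vanishes. If $f,g\in N$ have degree at least two, each term of $f\circ g$ evaluates $f$ on a tensor with at least two factors, one of them in $W$. This tensor is zero, because $J\otimes_EW=W\otimes_EJ=0$. Likewise $g\circ f=0$.
\end{proof}

For $\delta\in\g$ and $u\in U_n$, let $\lambda_u(\delta)$ be the common value of the $\lambda_b(\delta)$ on the block of $u$.

\begin{theorem}\label{action}
For $n\geq2$, $\delta\in\g$, $u\in U_n$ and $w\in W$,
\[[\delta,u\|w]=u\|\big(\delta(w)-\lambda_u(\delta)w\big).\]
\end{theorem}

\begin{proof}
Let $f\in N^n$ be a cocycle. The cocycle $[\delta,f]=\delta\circ f-f\circ\delta$ also lies in $N^n$. In a factorization $[p_1|\cdots|p_n]$ of a branch $b$, the derivation $\delta$ multiplies $p_1$ by $\lambda_b(\delta)$ and kills the other entries. Hence $[\delta,f](\hat v)=\delta(f(\hat v))-\lambda_v(\delta)f(\hat v)$ for every $v\in U_n$.
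\end{proof}

\section{Decomposition of the Lie algebra $\HH^1(A)$}\label{Lie}

We identify $\g$ with $\kk^m\oplus\p$. If $a=0$, then $\p=\kk^r$ and $\HH^1(A)$ is abelian of dimension $m+r-1$. In general, with respect to $W=V\oplus W'$, the elements of $\p$ are the matrices
\[(X,Y,T):=\begin{pmatrix}X&0\\Y&T\end{pmatrix},\qquad X\in\End(V),\quad Y\in L_2,\quad T\in S_1,\]
where $L_2=\Hom(V,W')$ and $S_1$ is spanned by the projections $t_1,\dots,t_r$ onto $W_1,\dots,W_r$. The space $L_2$ has a basis of matrix units $z_{\alpha b}\colon\alpha\mapsto b$, with $\alpha\in Z$ and $b\in\B\setminus Z$. We identify $sl_a(\kk)$ with the matrices $(X,0,0)$ of trace zero. As derivations, the $t_h$ and $z_{\alpha b}$ are the elements called $t_h$ and $z_{us}$ in \cite{ALS}, and the standard basis of $\kk^m$ is the set called $C_1''$ there.

The following is \cite[Theorem 6.5]{ALS}, where the standing assumptions are $\kk=\mathbb C$, $a>0$ and $D>1$.

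\begin{theorem}\label{lie}
Suppose that $a$ is nonzero in $\kk$. Then $S_1$ embeds in $\HH^1(A)$ as an abelian subalgebra, $L_2$ as an abelian ideal, and $L=S_1\ltimes L_2$ as a solvable ideal. Moreover,
\[\HH^1(A)\cong\kk^m\oplus\big(sl_a(\kk)\ltimes(S_1\ltimes L_2)\big).\]
\end{theorem}

\begin{proof}
Matrix multiplication gives
\begin{equation}\label{br}
[(X,Y,T),(X',Y',T')]=\big([X,X'],\ YX'-Y'X+TY'-T'Y,\ 0\big).
\end{equation}
So the condition $\operatorname{tr}X=0$ defines an ideal of $\g$. It is a complement of $\kk s$, because $s$ has $\operatorname{tr}X=a$. By Proposition \ref{H1} this ideal is isomorphic to $\HH^1(A)$. It is the direct sum of the central subspace $\kk^m$ and the subalgebra with underlying space $sl_a(\kk)\oplus S_1\oplus L_2$. By \eqref{br}, $sl_a(\kk)$ is a subalgebra, $S_1$ and $L_2$ are abelian, and $[\g,L]\subseteq L_2$. All the assertions follow.
\end{proof}

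We also recover the consequences drawn in \cite[Section 6]{ALS}.

\begin{corollary}
Suppose that $\operatorname{char}\kk=0$ and $a>0$. The Lie algebra $\HH^1(A)$ has centre $\kk^m$ and radical $\kk^m\oplus L$. It is abelian if and only if $D=1$. If it is not abelian, it is semisimple if and only if $m=0$ and $D=a$.
\end{corollary}

\begin{proof}
Let $(X,Y,T)$ be central, with $\operatorname{tr}X=0$. Taking its bracket with $\sum_h t_h$, then with $sl_a(\kk)$, then with $L_2$, gives in turn $Y=0$, $X=0$ and $T=0$. The solvable ideal $\kk^m\oplus L$ is the radical because the quotient is $sl_a(\kk)$. The last two assertions follow, since $L=0$ if and only if $D=a$.
\end{proof}

\section{$\HH^n(A)$ as a representation of $\HH^1(A)$}\label{rep}

In this section $a>0$ and $n\geq2$. The two theorems below are \cite[Theorems 7.1--7.4]{ALS}, with the corrections announced in the introduction. Note that $V$ is the standard representation of $sl_a(\kk)$; we write $V_0$ for the trivial one.

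\begin{theorem}\label{sl}
As a representation of $sl_a(\kk)$,
\[\HH^n(A)\cong V^{\oplus\#U_n}\oplus V_0^{\oplus k_n},\qquad
k_n=\begin{cases}(D-a)\,\#U_2-(\nu-r)&\text{if }n=2,\\(D-a)\,\#U_n&\text{if }n\geq3.\end{cases}\]
The second summand is spanned by the classes $u\|b$ with $u\in U_n$ and $b\in\B\setminus Z$.
\end{theorem}

\begin{proof}
Every $\lambda_u$ vanishes on $sl_a(\kk)$. By Theorem \ref{action}, the action is induced by the action on $\#U_n$ copies of $W=V\oplus W'$, and it is trivial on $W'$. For $n=2$ we divide by $\im\partial$, a subspace of $\Hom(\kk U_2,W')$ of dimension $\nu-r$.
\end{proof}

For $u\in U_n$, put $V_u=\{u\|w:w\in W\}\subseteq\HH^n(A)$. By Theorem \ref{action} this is an $\HH^1(A)$-submodule.

\begin{theorem}\label{mod}
\leavevmode
\begin{enumerate}
\item Each $V_u$ is indecomposable. It is irreducible if $D=a$. The converse holds when $u$ is a branch, that is, when $n\geq3$ or $u$ is a monomial relation.
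\item For $n\geq3$ we have $\HH^n(A)=\bigoplus_{u\in U_n}V_u$.
\item We have $\HH^2(A)=\bigoplus_\beta V_\beta$, where $\beta$ runs over the blocks and $V_\beta$ is the sum of the $V_u$ such that $u\in U_2$ has block $\beta$. The sum $\HH^2(A)=\sum_{u\in U_2}V_u$ is direct if and only if $\Gamma$ is a forest.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{Hn} and \eqref{partial}, the kernel of the surjection $W\to V_u$, $w\mapsto u\|w$, lies in $W'$, and it is zero if $u$ is a branch. So the image $V_u'$ of $W'$ is a proper submodule. By Theorem \ref{action}, the preimage in $W$ of any submodule is stable under $\p$. If this preimage contains a vector outside $W'$, it is all of $W$, because $\p$ contains every linear map vanishing on $W'$. Hence every proper submodule of $V_u$ lies in $V_u'$. It follows that $V_u$ is indecomposable, and that it is irreducible if and only if $V_u'=0$. Since $\dim W'=D-a$, this proves (1).

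(2) This is immediate from Proposition \ref{Hn}.

(3) If $\lambda$ is supported on one block, then $\partial\lambda$ involves only relations of that block. This gives the first assertion. The sum of all the $V_u$ is direct if and only if $\im\partial$ is stable under the projections $\pi_u\colon f\mapsto u\|f(u)$ of $\Hom(\kk U_2,W)$. Let $G\subseteq\Hom(\kk U_2,W)$ be the span of the $\rho\|b$ with $c_{\rho b}\neq0$. It is stable under these projections and contains $\im\partial$. It is the smallest such subspace, since $\pi_\rho\partial\lambda=c_{\rho b}\,\rho\|b$ when $\lambda$ is the indicator function of $b\in\B\setminus Z$. So the sum is direct if and only if $G=\im\partial$. Comparing dimensions, this says that $\Gamma$ has $\nu-r$ edges, that is, $\Gamma$ is a forest.
\end{proof}

\begin{example}
Let $\kk=\mathbb C$ and $\theta\in\mathbb C\setminus\{0,1\}$. Let $Q$ have one arrow $\alpha$ from $0$ to $\omega$ and four branches $b_1,\dots,b_4$ of length two, and let $I$ be generated by
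\[\rho_1=b_1-b_3-b_4,\qquad\rho_2=b_2-b_3-\theta b_4.\]
Here $a=r=1$, $m=0$ and $D=3$, and $\Gamma$ is a cycle of length four. The Lie algebra $\HH^1(A)$ has basis $t_1,z_3,z_4$, where $z_j=z_{\alpha b_j}$. For $n\geq3$ we have $\HH^n(A)=0$, so the multiplicity of $V_0$ in it is not $D-a=2$.

The space $\im\partial$ has basis
\[\rho_1\|(b_3+b_4),\qquad\rho_2\|(b_3+\theta b_4),\qquad\rho_1\|b_3+\rho_2\|b_3.\]
Hence $\HH^2(A)$ has basis $\xi_1=\rho_1\|\alpha$, $\xi_2=\rho_2\|\alpha$ and $\xi=\rho_1\|b_3$. The two modules $V_{\rho_i}=\langle\xi_i,\xi\rangle$ meet in the line $\mathbb C\xi$, so their sum is not direct. Theorem \ref{action} gives
\[[z_3,\xi_1]=\xi,\quad[z_3,\xi_2]=-\xi,\quad[z_4,\xi_1]=-\xi,\quad[z_4,\xi_2]=\theta^{-1}\xi,\quad[z_3,\xi]=[z_4,\xi]=0.\]
As $\theta\neq1$, every nonzero submodule contains $\xi$. Thus $\HH^2(A)$ is indecomposable, although there are two relations from $0$ to $\omega$.
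\end{example}

\end{document}
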